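\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}

\title{A matrix approach to the finite field restriction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lewko's theorem that the extension operator for the paraboloid in $F^3$ is bounded from $L^2$ to $L^r$ for $r>\frac{32}{9}$, where $F$ is any finite field of odd characteristic in which $-1$ is not a square. The proof in fact gives the larger range $r\geq\frac{10}{3}$. We write a function on the paraboloid as a matrix in each orthogonal frame of $F^2$, and estimate the operator norms of all these matrices with one application of Plancherel's identity. No incidence bounds, Gauss sums or dyadic decompositions are needed.
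\end{abstract}

\maketitle

\section{Introduction}

Mockenhaupt and Tao \cite{MT} proposed finite fields as a model setting for Fourier restriction theory. One of the basic cases of their problem is the following. Let $F$ be a field of odd order $q$, fix a nontrivial additive character $e$ of $F$, and give the paraboloid $P:=\{(\xi,\xi\cdot\xi):\xi\in F^2\}$ the uniform probability measure $d\sigma$. The extension of $f:P\to\mathbb{C}$ is
$$(fd\sigma)^\vee(x):=q^{-2}\sum_{\eta\in P}f(\eta)e(x\cdot\eta),\qquad x\in F^3.$$
With counting measure on $F^3$, one asks for which $r$ the inequality
\begin{equation}\label{eq:ext}
\|(fd\sigma)^\vee\|_{L^r(F^3)}\leq C\|f\|_{L^2(P,d\sigma)}
\end{equation}
holds with $C$ independent of $F$.

When $-1$ is not a square in $F$, the conjectured range is $r\geq3$. Mockenhaupt and Tao obtained $r>\frac{18}{5}$, and Lewko \cite{LewN} lowered this by a small amount. For fields of prime order, incidence geometry led to the exponents $\frac{68}{19}$ of Stevens and de Zeeuw \cite{SD}, $\frac{32}{9}$ of Rudnev and Shkredov \cite{RS}, and $\frac{188}{53}$ and $\frac{176}{51}$ of Lewko \cite{LewR,LewB2}. Recently Lewko \cite{LewST} reached $r>\frac{10}{3}$ in prime fields by proving a sharp Szemer\'edi--Trotter theorem. Miao and Xie \cite{MX} independently found a similar incidence bound and also applied it to this problem. For general finite fields, the best range we know of is $r>\frac{32}{9}$, the main theorem of Lewko's paper \cite{LewB} in its corrected form.

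Our purpose is to give a simpler proof of that theorem. Since $\frac{10}{3}<\frac{32}{9}$, it is contained in the following statement.

\begin{theorem}\label{thm:Main}
Suppose that $F$ is a finite field of odd characteristic and that $-1$ is not a square in $F$. Then for every $r\geq\frac{10}{3}$ and every $f:P\to\mathbb{C}$,
$$\|(fd\sigma)^\vee\|_{L^r(F^3)}\leq3\|f\|_{L^2(P,d\sigma)}.$$
\end{theorem}

The proof in \cite{LewB} evaluates $(d\sigma)^\vee$, cuts a set $G\subseteq F^3$ into horizontal slices, and decomposes each slice according to its intersections with lines. A bilinear estimate then allows a count of trapezoids to be balanced against a count of rectangles. The resulting bound is combined with earlier ones over five ranges of $|G|$, and logarithmic losses are dealt with by an $\epsilon$-removal lemma.

None of these steps is needed here. The fourth moment of an extension is a sum over rectangles in $F^2$. Sorting the rectangles by the directions of their sides bounds it in terms of the operator norms of $q+1$ matrices (Section \ref{sec:fourth}). For the Fourier transform of a bounded function on $G$, each of these matrices factors, and Plancherel's identity controls all the factors at once (Section \ref{sec:op}). H\"older's inequality and an integration over level sets finish the proof (Section \ref{sec:proof}).

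Several ingredients are borrowed. The passage to an $L^4$ norm by H\"older's inequality is from \cite{MT}, and the description of that norm by rectangles is used in \cite{RS,LewR,LewB}. Trapezoids are sorted by direction in \cite{LewB2}. The relation between sums over axis-parallel rectangles and singular values is standard in the theory of quasirandomness; see \cite{Gow}. The injectivity in Lemma \ref{lem:gram} rests on the fact that a nonzero difference of two points of a parabola determines the points, which also underlies the planar estimate in \cite{MT}. Operator norms of different matrices appear in the work of Pham and Xue \cite{PX} on spheres in even dimensions. What we believe to be new is the factorization in Proposition \ref{prop:op} and its combination with Lemma \ref{lem:fourth}.

The hypothesis on $-1$ cannot be dropped, since otherwise $P$ contains a line and \eqref{eq:ext} fails for all $r<4$. We use it only through the fact that $v\cdot v\neq0$ for all nonzero $v\in F^2$.

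\section{Background and Notation}

From now on $F$ is as in Theorem \ref{thm:Main}. All norms $\|\cdot\|_r$ and inner products are taken with respect to counting measure. For $g:F^3\to\mathbb{C}$ put $\widehat g(\eta):=\sum_xg(x)e(-x\cdot\eta)$, so that Plancherel's identity reads $\|\widehat g\|_2^2=q^3\|g\|_2^2$.

We parameterize $P$ by $\gamma(\xi):=(\xi,\xi\cdot\xi)$. For $f:F^2\to\mathbb{C}$ and $g:F^3\to\mathbb{C}$, the operator $E$ and its adjoint are given by
$$Ef(x):=q^{-1}\sum_{\xi\in F^2}f(\xi)e(x\cdot\gamma(\xi)),\qquad E^*g(\xi)=q^{-1}\widehat g(\gamma(\xi)).$$
Multiplying both sides of \eqref{eq:ext} by $q$ turns it into $\|Ef\|_r\leq C\|f\|_2$. The Cauchy--Schwarz inequality and Plancherel's identity give
\begin{equation}\label{eq:trivial}
\|Ef\|_\infty\leq\|f\|_2,\qquad\|Ef\|_2^2=q\|f\|_2^2.
\end{equation}

A \emph{set of directions} is a set $V\subset F^2$ consisting of one nonzero vector from each of the $q+1$ lines through the origin. We fix one. For $v=(v_1,v_2)$ let $v^\perp:=(-v_2,v_1)$. Then $\{v^\perp:v\in V\}$ is also a set of directions. Since $\det(v,v^\perp)=v\cdot v\neq0$, each pair $v,v^\perp$ with $v\in V$ is a basis of $F^2$. Writing $f:F^2\to\mathbb{C}$ in this basis gives a $q\times q$ matrix
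$$f_v(a,b):=f(av+bv^\perp),\qquad a,b\in F.$$

For a complex matrix $M$, let $\|M\|_{\op}$ be its $\ell^2\to\ell^2$ operator norm and $\|M\|_{\HS}$ the $\ell^2$ norm of its entries. Thus $\|f_v\|_{\HS}=\|f\|_2$. We will use the standard facts
$$\|M\|_{\op}\leq\|M\|_{\HS},\qquad\|MN\|_{\HS}\leq\|M\|_{\op}\|N\|_{\HS},\qquad\|M^{T}\|_{\op}^2=\|M\|_{\op}^2=\|M^*M\|_{\op}.$$

\section{A Fourth Moment Estimate}\label{sec:fourth}

Our first estimate says that $\|Ef\|_4$ is small unless the matrices $f_v$ have large operator norm on average.

\begin{lemma}\label{lem:fourth}
For every $f:F^2\to\mathbb{C}$,
$$\|Ef\|_4^4\leq q^{-1}\|f\|_2^2\sum_{v\in V}\|f_v\|_{\op}^2.$$
\end{lemma}

\begin{proof}
By orthogonality of characters, $q\|Ef\|_4^4$ is the sum of $f(\xi_1)\overline{f(\xi_2)}f(\xi_3)\overline{f(\xi_4)}$ over the solutions of $\gamma(\xi_1)+\gamma(\xi_3)=\gamma(\xi_2)+\gamma(\xi_4)$. The first two coordinates of this equation say that the quadruple has the form $(\xi,\xi+h,\xi+h+k,\xi+k)$. The third then says that $2h\cdot k=0$. Hence
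$$q\|Ef\|_4^4=\sum_{h\cdot k=0}S(h,k),\qquad S(h,k):=\sum_{\xi\in F^2}f(\xi)\overline{f(\xi+h)}f(\xi+h+k)\overline{f(\xi+k)}.$$
The sets $Fv\times Fv^\perp$, $v\in V$, consist of orthogonal pairs $(h,k)$, and each orthogonal pair other than $(0,0)$ lies in exactly one of them. The pair $(0,0)$ lies in all of them, and $S(0,0)\geq0$. Therefore
$$q\|Ef\|_4^4\leq\sum_{v\in V}\ \sum_{h\in Fv,\ k\in Fv^\perp}S(h,k).$$
Fix $v$ and substitute $\xi=av+bv^\perp$, $h=(a'-a)v$ and $k=(b'-b)v^\perp$. The inner sum becomes
$$\sum_{a,a'\in F}\Big|\sum_{b\in F}f_v(a,b)\overline{f_v(a',b)}\Big|^2=\|f_vf_v^*\|_{\HS}^2\leq\|f_v\|_{\op}^2\|f\|_2^2,$$
and the lemma follows.
\end{proof}

\section{An Operator Norm Estimate}\label{sec:op}

Fix a nonempty set $G\subseteq F^3$. For nonzero $v\in F^2$, let $A_v$ be the matrix
$$A_v(x,a):=q^{-1/2}e(-x\cdot\gamma(av)),\qquad x\in G,\ a\in F.$$

\begin{lemma}\label{lem:gram}
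For any set of directions $V$,
$$\sum_{v\in V}\|A_v\|_{\op}^4\leq3q\left(|G|+q^{-2}|G|^2\right).$$
\end{lemma}

\begin{proof}
The $(a',a)$ entry of $A_v^*A_v$ is $q^{-1}\widehat{1_G}(\gamma(av)-\gamma(a'v))$. In particular, every diagonal entry equals $q^{-1}|G|$. Write $A_v^*A_v=q^{-1}|G|I+B_v$, where $B_v$ has zero diagonal. Then
\begin{equation}\label{eq:split}
\|A_v\|_{\op}^4\leq\left(q^{-1}|G|+\|B_v\|_{\HS}\right)^2\leq2q^{-2}|G|^2+2\|B_v\|_{\HS}^2.
\end{equation}
The points
$$\gamma(av)-\gamma(a'v)=\big((a-a')v,\ (a-a')(a+a')\,v\cdot v\big),\qquad v\in V,\ a\neq a',$$
are all distinct. Indeed, the first two coordinates determine $v$ and $a-a'$. As $v\cdot v\neq0$, the third then determines $a+a'$, and as $q$ is odd, we recover $a$ and $a'$. So by Plancherel's identity,
$$\sum_{v\in V}\|B_v\|_{\HS}^2\leq q^{-2}\sum_{\eta\in F^3}|\widehat{1_G}(\eta)|^2=q|G|.$$
Now sum \eqref{eq:split} over $V$ and use $2(q+1)\leq3q$.
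\end{proof}

\begin{proposition}\label{prop:op}
Let $g:F^3\to\mathbb{C}$ satisfy $|g|\leq1_G$, and let $f=E^*g$. Then
$$\sum_{v\in V}\|f_v\|_{\op}^2\leq3q\left(|G|+q^{-2}|G|^2\right).$$
\end{proposition}

\begin{proof}
Since $v\cdot v^\perp=0$, we have $\gamma(av+bv^\perp)=\gamma(av)+\gamma(bv^\perp)$, and so
$$f_v(a,b)=\sum_{x\in G}A_v(x,a)\,g(x)\,A_{v^\perp}(x,b).$$
That is, $f_v=A_v^TDA_{v^\perp}$, where $D$ is the diagonal matrix with entries $g(x)$, $x\in G$. As $\|D\|_{\op}\leq1$,
$$\|f_v\|_{\op}^2\leq\|A_v\|_{\op}^2\|A_{v^\perp}\|_{\op}^2\leq\tfrac12\|A_v\|_{\op}^4+\tfrac12\|A_{v^\perp}\|_{\op}^4.$$
Sum over $v$, and apply Lemma \ref{lem:gram} to $V$ and to $\{v^\perp:v\in V\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:Main}}\label{sec:proof}

Let $|g|\leq1_G$ and $f=E^*g$. By H\"older's inequality, $\|f\|_2^2=\langle Ef,g\rangle\leq|G|^{3/4}\|Ef\|_4$. Taking fourth powers and applying Lemma \ref{lem:fourth} and Proposition \ref{prop:op}, we get $\|f\|_2^8\leq3|G|^3\|f\|_2^2\left(|G|+q^{-2}|G|^2\right)$. Thus
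\begin{equation}\label{eq:key}
\|E^*g\|_2^6\leq3|G|^4\left(1+q^{-2}|G|\right)\qquad\text{whenever }|g|\leq1_G.
\end{equation}

Now let $u=E\phi$ with $\|\phi\|_2=1$. Norms with respect to counting measure decrease as the exponent grows, so it suffices to show that $\|u\|_{10/3}\leq3$. For $\lambda>0$ let $G_\lambda:=\{x\in F^3:|u(x)|>\lambda\}$. Suppose that $G_\lambda$ is nonempty, and let $g$ equal $u/|u|$ on $G_\lambda$ and $0$ elsewhere. Then
$$\lambda|G_\lambda|\leq\langle u,g\rangle=\langle\phi,E^*g\rangle\leq\|E^*g\|_2,$$
so \eqref{eq:key} gives $\lambda^6|G_\lambda|^2\leq6\max\{1,q^{-2}|G_\lambda|\}$. Whichever term attains the maximum, we have
\begin{equation}\label{eq:level}
|G_\lambda|\leq\tfrac52\lambda^{-3}+6q^{-2}\lambda^{-6}.
\end{equation}
By \eqref{eq:trivial}, $G_\lambda$ is empty for $\lambda\geq1$, and $|G_\lambda|\leq q\lambda^{-2}$ for all $\lambda$. We use this last bound for $\lambda\leq\lambda_0:=q^{-3/4}$ and \eqref{eq:level} for $\lambda>\lambda_0$:
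\begin{align*}
\|u\|_{10/3}^{10/3}&=\frac{10}{3}\int_0^1\lambda^{7/3}|G_\lambda|\,d\lambda\\
&\leq\frac{10}{3}\left(q\int_0^{\lambda_0}\lambda^{1/3}\,d\lambda+\frac52\int_0^1\lambda^{-2/3}\,d\lambda+6q^{-2}\int_{\lambda_0}^\infty\lambda^{-11/3}\,d\lambda\right)\\
&=\frac{10}{3}\left(\frac34+\frac{15}{2}+\frac94\right)=35.
\end{align*}
Since $35<3^{10/3}$, the theorem is proved. \qed

\section{Additional Remarks}

\begin{itemize}

\item Note that $\|E^*g\|_2=\|\widehat g\|_{L^2(P,d\sigma)}$. For $|G|\leq q^2$, inequality \eqref{eq:key} bounds this by a constant times $|G|^{2/3}$, which is what the conjectured estimate at $r=3$ would give. This range includes the size $|G|=q^2$ that limits the argument of \cite{LewB}, where the bound obtained is $|G|^{23/32}$.

\item The exponent $\frac{10}{3}$ comes from sets of size about $q^{5/2}$, where \eqref{eq:key} meets the Plancherel bound $q^{1/2}|G|^{1/2}$. The term $q^{-2}|G|^2$ in Proposition \ref{prop:op} is responsible for this, and it cannot be removed. If $g=1_G$, then every $f_v$ has the entry $f(0)=q^{-1}|G|$.

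\item The proof applies to the graph of any anisotropic quadratic form $Q$ on $F^2$, over any finite field of odd characteristic. One sets $\gamma(\xi)=(\xi,Q(\xi))$ and takes $v^\perp$ to be a nonzero vector orthogonal to $v$ with respect to $Q$.

\end{itemize}

\end{document}
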